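\documentclass[twoside,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{Corollary}[lemma]{Corollary}
\newtheorem{Proposition}[lemma]{Proposition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{Definition}[lemma]{Definition}
\newtheorem{Remark}[lemma]{\sc Remark}
\newtheorem{Example}[lemma]{\sc Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\Com}{\mathcal{C}om}
\newcommand{\Ass}{\mathcal{A}ss}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\pLie}{pre\mathcal{L}ie}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\Uh}{\widehat{\mathfrak{U}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
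\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gr}{\mathrm{gr}}

\title{The isomorphism problem for free absolute algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An absolute algebra carries infinite sums of operations, and hence has an underlying classical algebra. We determine exactly what this classical algebra remembers when the absolute algebra is free. In the commutative, associative and Lie cases, it remembers only its own cardinality as soon as the rank is infinite. For instance, the algebras of complex power series in countably many and in continuum many variables are isomorphic. In the pre-Lie case the same collapse occurs in every positive rank, so that the completed free pre-Lie algebras on one and on two generators are isomorphic. The commutative case rests on a regularity theorem for power series in infinitely many variables, which is an analogue, without any bound on degrees, of the polynomiality theorem of Erman--Sam--Snowden. As an application, we show that a complete Lie algebra is not determined by the associative algebra underlying its completed enveloping algebra, even when it is abelian.
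\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $V$ be a vector space and consider the algebra of formal power series
\[
\kk[[V]]=\prod_{n\geq 0}\mathrm{Sym}^n(V),
\]
with maximal ideal $\m$. One can add and multiply its elements, and one can also sum certain infinite families of them. If $V$ is finite dimensional, the second kind of structure is redundant. The series of order at least $n$ form the ideal $\m^n$, so the ring knows which sums converge, and it recovers $V$ as $\m/\m^2$. If $V$ has an infinite basis, this argument breaks down. The series
\[
x_1^2+x_2^3+x_3^4+\cdots
\]
has order two, but it is not a finite sum of products of elements of $\m$. One may still hope to tell it apart from a variable by some finer algebraic property, and so to reconstruct $V$. We will see that there is no such property.

\medskip

The natural setting for this question is the theory of \textit{absolute algebras}. These are the algebras over cooperads of B.~Le Grignou and D.~Lejay \cite{LGL}, studied under this name by V.~Roca i Lucio in \cite{RiL}. They are the Koszul duals of coalgebras which need not be conilpotent. Two of the themes of \cite{RiL} concern us here. One is the comparison between absolute algebras and classical algebras, through the functor which forgets infinite sums. The other is the isomorphism problem. Extending work of R.~Campos, D.~Petersen, D.~Robert-Nicoud and F.~Wierstra \cite{CPRNW}, Roca i Lucio shows that a complete absolute Lie algebra is determined by its enveloping \textit{absolute} algebra. The two themes meet in the following question: is an absolute algebra determined by its finite operations?

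\medskip

For topologically finitely generated associative and Lie algebras the answer is positive, by automatic continuity; see G.~Bergman \cite{Ber}. In infinite rank it has long been known that completion is not idempotent \cite[Chapter IV, \S 5]{BK}, and G.~Heuts disproved a conjecture of Francis--Gaitsgory by exhibiting a pronilpotent commutative algebra which is not nilcomplete \cite{Heu}. Results of this kind say that a particular natural map fails to be invertible. They do not say whether the algebras involved are isomorphic, or whether the rank can be recovered by other means.

\medskip

\textbf{Main results.} For an operad $\PP$, we denote by $\Fh(V)=\prod_{n\geq1}\PP(n)\otimes_{\mathbb S_n}V^{\otimes n}$ the free absolute algebra on $V$, regarded as a classical $\PP$-algebra. Our first theorem classifies these algebras.

\begin{theoremintro}[Theorem \ref{thm:main}]\label{thm:A}
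Suppose that either
\begin{enumerate}
\item $\PP$ is $\Com$, $\Ass$ or $\Lie$, and $V$ and $V'$ are infinite dimensional, or
\item $\PP$ is $\pLie$, and $V$ and $V'$ are non-zero.
\end{enumerate}
Then the $\PP$-algebras $\Fh(V)$ and $\Fh(V')$ are isomorphic if and only if they have the same cardinality.
\end{theoremintro}

Thus there are isomorphisms of $\mathbb C$-algebras
\[
\mathbb C[[x_n]]_{n\in\mathbb N}\cong\mathbb C[[x_t]]_{t\in\mathbb R}
\qquad\text{and}\qquad
\mathbb C\langle\langle x_n\rangle\rangle_{n\in\mathbb N}\cong\mathbb C\langle\langle x_t\rangle\rangle_{t\in\mathbb R},
\]
where each homogeneous component of a series is required to be a polynomial. Likewise, the pre-Lie algebra of formal series of rooted trees with vertices in $r\geq1$ colours does not depend on the integer $r$. No axiom beyond ZFC is used.

\medskip

The reason is that these algebras are free in a second sense. Any complement to the decomposable elements of $\Fh(V)$ generates it freely among limits of nilpotent algebras, with respect to \textit{all} homomorphisms. This follows formally once one knows that indecomposable series satisfy no relation modulo any power of $\Fh(V)$, and that is where the work lies. In the commutative case we prove the following.

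\begin{theoremintro}[Theorems \ref{thm:com} and \ref{thm:AQ}]\label{thm:B}
Let $R$ be the ring of formal power series in an arbitrary set of variables, with or without the requirement that homogeneous components be polynomials. Then
\[
\mathrm{Sym}(\m/\m^2)\longrightarrow\bigoplus_{n\geq0}\m^n/\m^{n+1}
\]
is an isomorphism, and the Andr\'e--Quillen homology $D_n(R/\kk;\kk)$ vanishes for all $n\geq1$.
\end{theoremintro}

The closest earlier result is due to D.~Erman, S.~Sam and A.~Snowden \cite{ESS}. Following the principle of Ananyan--Hochster \cite{AH} that forms of high strength behave like variables, they proved that the ring of series of \textit{bounded degree} in infinitely many variables is a polynomial ring. We borrow from them the idea of using derivations. Their proof is an induction on the degree, which is not available here. We replace it by a localization at a prime ideal of finite height through which a given relation passes.

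\medskip

Finally, we return to enveloping algebras.

\begin{theoremintro}[Theorem \ref{thm:env}]\label{thm:C}
There exist non-isomorphic abelian Lie algebras $\g$ and $\h$ whose enveloping absolute algebras $\Uh(\g)$ and $\Uh(\h)$ are isomorphic as associative algebras. There exist graded examples in which $\g$ and $\h$ both have countable dimension.
\end{theoremintro}

So the isomorphism theorem of \cite[Section 5]{RiL} really requires an isomorphism which preserves infinite sums. Our results also show that the full faithfulness of the restriction functor, asserted in \cite[Section 3.4]{RiL}, fails as stated: this functor is not even injective on isomorphism classes. Section \ref{sec:app} records what remains true. We do not classify absolute algebras which are not free, and we make no claim about uncompleted enveloping algebras.

\subsection*{Conventions}
The ground field $\kk$ has characteristic zero. The operad $\PP$ is always one of $\Com$, $\Ass$, $\Lie$, $\pLie$, and $\PP$-algebras are non-unital. Vector spaces are ungraded, except in Theorem \ref{thm:env}. Products and powers of subspaces consist of \textit{finite} sums, and homomorphisms are never assumed to be continuous. The cardinality of a set $S$ is $|S|$.

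\section{Recollections}

In this section we fix notation, and we reduce the classification to two statements about powers of an algebra.

\subsection{Absolute algebras}
Let $F(V)=\bigoplus_{n\geq1}F_n(V)$ be the free $\PP$-algebra on $V$, and put
\[
\Fh(V)=\prod_{n\geq1}F_n(V),\qquad \Fh_{\geq n}(V)=\prod_{i\geq n}F_i(V).
\]
An \textit{absolute $\PP$-algebra} is an algebra $\gamma:\Fh(A)\to A$ over the monad $\Fh$, that is, an algebra over the cooperad $\PP^*$ in the language of \cite{LGL,RiL}. It is filtered by $\mathrm W_nA=\gamma(\Fh_{\geq n+1}(A))$, and it is \textit{complete} if $A=\lim A/\mathrm W_nA$. Restricting $\gamma$ to $F(A)$ makes $A$ a $\PP$-algebra.

For a $\PP$-algebra $A$, define
\[
A^1=A,\qquad A^n=\sum_{i+j=n}A^i\cdot A^j,\qquad Q(A)=A/A^2 .
\]
The algebra is \textit{nilpotent} if some $A^n$ vanishes. We call it \textit{pronilpotent} if it is a limit of nilpotent algebras. This is a property of $A$, and no topology is chosen. Complete absolute algebras are pronilpotent, because $A^{n+1}\subset\mathrm W_nA$.

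\begin{lemma}\label{lem:finite}
If $\PP$ is $\Com$, $\Ass$ or $\Lie$ and $V$ is finite dimensional, then $\Fh(V)^n=\Fh_{\geq n}(V)$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_s$ be a basis of $V$. For these operads $F_i(V)=\sum_jF_{i-1}(V)\cdot z_j$ when $i\geq2$. Hence $\Fh_{\geq n}(V)=\sum_j\Fh_{\geq n-1}(V)\cdot z_j$, and we conclude by induction on $n$.
\end{proof}

\subsection{Parafree algebras}
The following notion is modelled on Baumslag's parafree groups \cite{Bau}.

\begin{Definition}[Parafree algebra]
A pronilpotent $\PP$-algebra $A$ is \textit{parafree} if
\[
\Phi(f_1,\dots,f_r)\notin A^{n+1}
\]
whenever $f_1,\dots,f_r\in A$ are linearly independent in $Q(A)$ and $\Phi$ is a non-zero element of $F_n(\kk^r)$.
\end{Definition}

Let $X$ be a linear complement of $A^2$ in $A$. Since $F_n(X)$ surjects onto $A^n/A^{n+1}$, the maps
\begin{equation}\label{eq:para}
F(X)/F(X)^n\longrightarrow A/A^n
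\end{equation}
are always surjective. Looking at components of lowest degree, one sees that $A$ is parafree if and only if they are bijective for every $n$ and every such $X$. The algebras of Lemma \ref{lem:finite} are parafree.

The next argument is the formal one which underlies the homological localization of groups, see \cite{Sta,Bou}.

\begin{Proposition}\label{prop:free}
Let $A$ be parafree and let $X$ be a complement of $A^2$.
\begin{enumerate}
\item For every pronilpotent algebra $B$, each linear map $X\to B$ extends uniquely to a homomorphism $A\to B$.
\item If $A'$ is parafree and $X'$ is a complement of $A'^2$, each linear isomorphism $X\to X'$ extends to an isomorphism $A\to A'$.
\end{enumerate}
In particular, parafree algebras are classified by the dimension of $Q(A)$.
\end{Proposition}

\begin{proof}
If $B^n=0$, then \eqref{eq:para} gives
\[
\Hom(A,B)=\Hom(A/A^n,B)=\Hom(F(X)/F(X)^n,B)=\Hom_\kk(X,B).
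\]
Both ends commute with limits in $B$, which proves (1). For (2), extend the isomorphism and its inverse. The two composites restrict to the identities of $X$ and $X'$, so they are identities by uniqueness.
\end{proof}

It remains to prove that $\Fh(V)$ is always parafree, and to compute the dimension of $Q(\Fh(V))$.

\section{Power series in infinitely many variables}\label{sec:com}

This section proves Theorem \ref{thm:B}. Let $\XX$ be a set of variables. The \textit{big} power series ring consists of all formal linear combinations of monomials in $\XX$. The \textit{small} one consists of those series whose homogeneous components are polynomials; its maximal ideal is $\Fh(\kk\XX)$ for $\PP=\Com$. We treat both at once, and we write $R=R(\XX)$ for either of them.

The ring $R$ is a local domain with maximal ideal $\m$, complete for the filtration by order. For a finite subset $S\subset\XX$ we have
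\[
R=R(\XX\setminus S)[[S]].
\]
Let $\rho_S:R\to\kk[[S]]$ be the surjection which kills the other variables, and let $K_S$ be its kernel. The ideals $K_S$ decrease as $S$ grows, and their intersection is zero.

\subsection{Derivations}
Indecomposable series cannot in general be separated at the origin by partial derivatives. They can be separated by derivations of another kind.

\begin{lemma}\label{lem:der}
Let $f_1,\dots,f_r\in\m$ be linearly independent modulo $\m^2$ and let $S\subset\XX$ be finite. There are $\kk$-linear derivations $\partial_i:R\to\kk[[S]]$, relative to $\rho_S$, such that $\partial_i(f_j)=\delta_{ij}$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a linear form on $\m/\m^2$, viewed as a derivation $R\to\kk$. Write $f\in R$ as $\sum_\mu c_\mu\mu$, where $\mu$ runs over the monomials in $S$ and $c_\mu\in R(\XX\setminus S)$. Put
\[
\partial_\lambda(f)=\sum_\mu\lambda(c_\mu)\,\mu+\sum_{s\in S}\lambda(s)\,\frac{\partial\rho_S(f)}{\partial s}.
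\]
Both terms are derivations. As $S$ is finite, $f\equiv c_1+\sum_{s\in S}c_s(0)\,s$ modulo $\m^2$, so the constant term of $\partial_\lambda(f)$ is $\lambda(f)$. Choose forms $\lambda_i$ with $\lambda_i(f_j)=\delta_{ij}$. The matrix $(\partial_{\lambda_i}f_j)$ is then invertible over $\kk[[S]]$, and we multiply the $\partial_{\lambda_i}$ by its inverse.
\end{proof}

\subsection{Weierstrass division}
We use the Weierstrass theorems in the following form. Let $C=R(\XX')$, and let $g\in C[[x]]$ have an image of finite order $d$ in $\kk[[x]]$. Then
\begin{equation}\label{eq:W}
C[[x]]=g\,C[[x]]\oplus\bigoplus_{i<d}Cx^i .
\end{equation}
Indeed, write $g=ux^d+h$, where $u\in\kk[[x]]^\times$ and the coefficients of $h$ lie in the maximal ideal of $C$. The map $(q,r)\mapsto qux^d+r$ is bijective. Adding $qh$ perturbs it by a term which raises the order of the coefficients, so it remains bijective by completeness. Dividing $x^d$ by $g$ shows that $g$ is a unit multiple of a \textit{distinguished} polynomial, that is, a monic polynomial reducing to $x^d$.

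\begin{lemma}\label{lem:noether}
Let $I\subset\m$ be a finitely generated ideal. After a linear change of finitely many variables, there are $x_1,\dots,x_c\in\XX$ such that the map from $R_0=R(\XX\setminus\{x_1,\dots,x_c\})$ to $R/I$ is finite and injective.
\end{lemma}

\begin{proof}
Let $I$ have $m$ generators. Suppose that we have found $x_1,\dots,x_c$ such that $R/I$ is finite over $R_0$; this holds for $c=0$. The quotient of $\kk[[x_1,\dots,x_c]]$ by the image of $I$ is then finite dimensional, so $c\leq m$ by Krull's height theorem.

If $I\cap R_0$ contains some $g\neq0$, a linear change of finitely many variables of $R_0$ makes the restriction of $g$ to some coordinate axis $x_{c+1}$ non-zero. By \eqref{eq:W}, the ring $R_0/(g)$, and therefore $R/I$, is finite over $R(\XX\setminus\{x_1,\dots,x_{c+1}\})$. Since $c\leq m$ at each stage, the process stops.
\end{proof}

\begin{Proposition}\label{prop:prime}
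Every finitely generated ideal $I\subset\m$ is contained in a prime ideal $\p$ with the following properties, where $\kappa$ is the residue field of $R_\p$.
\begin{enumerate}
\item The associated graded ring of the local ring $R_\p$ is the symmetric $\kappa$-algebra on $\p R_\p/\p^2R_\p$.
\item We have $\bigcap_S(\p+K_S)=\p$.
\item We have $D_n(R/\kk;\kappa)=0$ for $n\geq1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use the coordinates of Lemma \ref{lem:noether}, which does not change $K_S$ for large $S$. Each $x_i$ is integral over $R_0$ modulo $I$. By Weierstrass preparation, $I$ therefore contains a distinguished polynomial $w_i\in R_0[x_i]$. Applying \eqref{eq:W} to one variable at a time, we see that $w_1,\dots,w_c$ is a regular sequence both in $P=R_0[x_1,\dots,x_c]$ and in $R$, and that
\begin{equation}\label{eq:PR}
P/(w_1^n,\dots,w_c^n)\cong R/(w_1^n,\dots,w_c^n)\qquad\text{for all }n\geq1 .
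\end{equation}
By lying over, there is a prime $\p\supset I$ with $\p\cap R_0=0$. Let $O$ be the localization of $P$ at $\p\cap P$. It is a localization of a polynomial ring in $c$ variables over the fraction field of $R_0$, so it is a regular local ring.

\medskip

(1) By \eqref{eq:PR}, the map $O\to R_\p$ is an isomorphism modulo every power of the maximal ideals.

\medskip

(2) Let $S$ contain $x_1,\dots,x_c$, and let $f\in K_S$. Write
\[
f=\sum_iq_iw_i+\sum_\alpha c_\alpha x^\alpha,\qquad c_\alpha\in R_0,\quad\alpha_i<\deg w_i .
\]
Apply $\rho_S$. The uniqueness of the remainder in $\kk[[S]]$ gives $c_\alpha\in K_S$. Hence
\[
K_S\subset\p+(K_S\cap R_0)R .
\]
Now let $h\notin\p$. The $R_0$-module $R/\p$ is finitely generated and torsion-free, so there is an $R_0$-linear map $\ell:R\to R_0$ which kills $\p$ but not $h$. The inclusion above gives $\ell(\p+K_S)\subset K_S$. For large $S$ we have $\ell(h)\notin K_S$, and so $h\notin\p+K_S$.

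\medskip

(3) Since $(w)$ is regular in both rings, \eqref{eq:PR} gives $R\otimes^{\mathbb L}_PP/(w)\simeq P/(w)$. By base change, the relative cotangent complex of $P\to R$ vanishes after tensoring with any $R/(w)$-module. The transitivity triangle then gives $D_n(R/\kk;\kappa)=D_n(O/\kk;\kappa)$; see \cite{Qui} for these standard properties. The last group vanishes for $n\geq1$, because $O$ is a localization of a polynomial ring over a field of characteristic zero.
\end{proof}

\subsection{Regularity}

\begin{theorem}\label{thm:com}
The commutative algebra $\m$ is parafree.
\end{theorem}

\begin{proof}
It is pronilpotent, being the limit of its truncations by order. Let $f_1,\dots,f_r$ be linearly independent modulo $\m^2$. Suppose that $\Phi(f_1,\dots,f_r)\in\m^{n+1}$ for some non-zero form $\Phi$ of degree $n$. This relation involves finitely many elements of $\m$. So there is a finitely generated ideal $I\subset\m$ which contains the $f_i$ and satisfies $\Phi(f)\in I^{n+1}$.

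Let $\p$ be given by Proposition \ref{prop:prime}. By property (1), the $f_i$ are linearly dependent in $\p R_\p/\p^2R_\p$. Clearing denominators, we get
\[
\sum_jh_jf_j\in\p^2,\qquad\text{with }h_i\notin\p\text{ for some }i .
\]
Let $S$ be any finite set of variables, and apply the derivation $\partial_i$ of Lemma \ref{lem:der}. It sends $\p^2$ into the ideal $\rho_S(\p)$, and all the $f_j$ lie in $\p$. We obtain $\rho_S(h_i)\in\rho_S(\p)$, that is, $h_i\in\p+K_S$. As $S$ is arbitrary, this contradicts property (2).
\end{proof}

The same prime ideals compute the whole Quillen homology of $R$. This refinement is not needed for the classification.

\begin{theorem}\label{thm:AQ}
We have $D_n(R/\kk;\kk)=0$ for all $n\geq1$.
\end{theorem}

\begin{proof}
Let $S\subset\XX$ be finite, let $R'=R(\XX\setminus S)$, and let $C$ be an Artinian quotient of $\kk[[S]]$. For every $N$, the sequence $(s^N)_{s\in S}$ is regular in $R'[S]$ and in $R$, with the same quotient. As in the proof of Proposition \ref{prop:prime}(3), it follows that
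\begin{equation}\label{eq:AQ}
D_n(R/\kk;C)\cong D_n(R'[S]/\kk;C)\cong D_n(R'/\kk;\kk)\otimes_\kk C\qquad(n\geq1),
\end{equation}
naturally in $C$. The second isomorphism holds because $R'$ acts on $C$ through $\kk$.

Let $\xi\in D_n(R/\kk;\kk)$. It comes from $D_n(B/\kk;\kk)$ for a subalgebra $B$ generated by finitely many elements of $\m$. Apply Proposition \ref{prop:prime} to the ideal which they generate. The inclusion $\kk\to R/\p$ is $B$-linear, so $\xi$ lifts to a class $\tilde\xi\in D_n(R/\kk;R/\p)$. By property (3), we have $h\tilde\xi=0$ for some $h\notin\p$. By property (2) and Krull's intersection theorem, $h$ remains non-zero in an Artinian quotient $C$ of some $\kk[[S]]/\rho_S(\p)$. The image of $\tilde\xi$ in the free $C$-module \eqref{eq:AQ} is killed by $h$, so none of its coordinates is a unit. Its reduction $\xi$ is therefore zero.
\end{proof}

\section{Associative, Lie and pre-Lie series}

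We now show that $\Fh(V)$ is parafree for the three other operads. Here the role of Weierstrass division is played by the freeness of subobjects of free objects. In the associative case this is the method of Cohn's inverse weak algorithm \cite[Section 2.9]{Coh}. In the Lie case it is close to the use of locally free pro-$p$ groups by Bar-On and Nikolov \cite{BN}. Closures are taken with respect to the filtration by order.

\subsection{The associative case}

\begin{theorem}\label{thm:ass}
For $\PP=\Ass$ and any $V$, the algebra $A=\Fh(V)$ is parafree.
\end{theorem}

\begin{proof}
Let $B=\kk\oplus A$, which is a local ring. We first show that any $m$ elements of $A$ lie in a left ideal $J\subset A$ which is free of finite rank over $B$. Let $J$ be the closure of the left ideal which they generate. Then $\gr J$ is a graded left ideal of the tensor algebra, so it is free on a set of homogeneous elements. Lift these to elements $b_j\in J$. Every element of $J$ is uniquely a convergent sum $\sum c_jb_j$. For a finite set $E$ of indices, the constant terms of the $c_j$ define a continuous $B$-linear surjection $J\to\kk^E$. The images of our $m$ elements span the target, so $|E|\leq m$. Hence there are finitely many $b_j$.

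Let $f_1,\dots,f_r$ be independent in $Q(A)$. We claim that
\[
\sum_iu_if_i\in A^{n+1},\ \ u_i\in B\qquad\Longrightarrow\qquad u_i\in A^n\text{ for all }i .
\]
Write $\sum u_if_i=\sum v_la_l$ with $v_l\in A^n$ and $a_l\in A$. Choose $J$ as above containing the $f_i$ and the $a_l$. The $f_i$ are independent in $J/AJ$, so they are part of a basis of $J$. Taking the coordinate along $f_i$ proves the claim.

Finally, write a non-commutative form of degree $n$ as $\Phi=\sum\Phi_iy_i$. If $\Phi(f)\in A^{n+1}$, then $\Phi_i(f)\in A^n$, and $\Phi_i=0$ by induction on $n$.
\end{proof}

\subsection{The Lie case}
We write $\widehat L(z_1,\dots,z_s)$ for the completed free Lie algebra of rank $s$.

\begin{lemma}\label{lem:local}
Let $G=\bigoplus_{n\geq1}G_n$ be a graded Lie algebra which is free, and let $\widehat G=\prod G_n$. Every finite subset of $\widehat G$ lies in the image $\h$ of a continuous injective homomorphism
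\[
\widehat L(z_1,\dots,z_s)\longrightarrow\widehat G,\qquad z_j\longmapsto b_j,
\]
such that the initial terms $\bar b_j\in G$ freely generate a Lie subalgebra of $G$.
\end{lemma}

\begin{proof}
Let $\h$ be the closure of the Lie subalgebra generated by the given $m$ elements. The graded subalgebra $\gr\,\h\subset G$ is finite dimensional in each degree, and it is free by the Shirshov--Witt theorem \cite[Chapter 2]{Reu}. Being positively graded, it is free on homogeneous elements $\bar b_j$. Lift them to $b_j\in\h$.

Consider the free Lie algebra on symbols $z_j$ of weight $\deg\bar b_j$, completed with respect to the weight. It maps to $\h$ by an isomorphism on associated graded spaces, hence by an isomorphism of filtered Lie algebras. For each finite set $E$ of indices, we get a continuous surjection from $\h$ onto the abelian Lie algebra $\kk^E$. As before this forces $|E|\leq m$. So there are finitely many $z_j$, and the completion by weight is the usual one.
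\end{proof}

\begin{theorem}\label{thm:lie}
For $\PP=\Lie$ and any $V$, the algebra $A=\Fh(V)$ is parafree.
\end{theorem}

\begin{proof}
Suppose that the $f_i$ are independent in $Q(A)$ and that $\Phi(f)\in A^{n+1}$, with $\Phi$ of degree $n$. By Lemma \ref{lem:local}, there is a subalgebra $\h\cong\widehat L(z_1,\dots,z_s)$ which contains the $f_i$ and satisfies $\Phi(f)\in\h^{n+1}$. The $f_i$ are independent in $Q(\h)$, and $\h$ is parafree by Lemma \ref{lem:finite}. Hence $\Phi=0$.
\end{proof}

\subsection{The pre-Lie case}
A pre-Lie algebra $(A,\triangleleft)$ is a Lie algebra for the commutator, and $\triangleleft$ makes it a right module over its enveloping algebra $U(A)$. We use two known facts about the free pre-Lie algebra $F(V)$.
\begin{itemize}
\item[(F1)] The action map $V\otimes U(F(V))\to F(V)$ is bijective \cite[Theorem 3.3]{CL}.
\item[(F2)] The Lie algebra $F(V)$ is free \cite{Foi,Cha}.
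\end{itemize}
The previous proof cannot be copied, since Lemma \ref{lem:finite} will turn out to be false for $\pLie$. We apply Lemma \ref{lem:local} to \textit{Lie} subalgebras instead.

\begin{lemma}\label{lem:flat}
Let $A=\Fh(V)$, let $\h\subset A$ be a Lie subalgebra as in Lemma \ref{lem:local}, and let $\ii$ be the augmentation ideal of $U(\h)$. Then $A/A\ii^n$ is a free module over the finite dimensional local algebra $U(\h)/\ii^n$.
\end{lemma}

\begin{proof}
By (F1) and the Poincar\'e--Birkhoff--Witt theorem, $F(V)$ is a free graded right module over the free associative algebra on $\bar b_1,\dots,\bar b_s$. Let $M\subset F(V)$ be the span of a homogeneous basis, and let $\widehat M\subset A$ be its closure. The map
\[
\widehat M\oplus A^{\oplus s}\longrightarrow A,\qquad(m,a_1,\dots,a_s)\longmapsto m+\sum_ja_j\triangleleft b_j
\]
is bijective on associated graded spaces, so it is a homeomorphism. Iterating, we obtain a topological direct sum
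\[
A=\bigoplus_{|w|<n}\widehat Mw\ \oplus\ N_n,\qquad N_n=\bigoplus_{|w|=n}Aw,
\]
where $w$ runs over the words in the $b_j$, each of which acts injectively. In particular $N_n$ is closed. Lie polynomials in the $b_j$ send $N_n$ into $N_{n+1}$, and by closedness so does all of $\h$. Hence $A\ii^n=N_n$.

By Lemma \ref{lem:finite}, the $b_j$ span $\h$ modulo $[\h,\h]$. So the span $T$ of the words of length less than $n$ surjects onto $U(\h)/\ii^n$. In the sequence
\[
\widehat M\otimes T\longrightarrow\widehat M\otimes U(\h)/\ii^n\longrightarrow A/N_n
\]
the first map is surjective and the composite is bijective. The second map is therefore bijective.
\end{proof}

\begin{theorem}\label{thm:prelie}
For $\PP=\pLie$ and any $V$, the algebra $A=\Fh(V)$ is parafree.
\end{theorem}

\begin{proof}
Let $J_n\subset U(A)$ be the two-sided ideal spanned by the products $a_1\cdots a_l$ with $a_i\in A^{n_i}$ and $\sum n_i\geq n$. An induction on $n$ gives $A^{n+1}=AJ_n$. Moreover $U(A)/J_n$ depends only on the pre-Lie algebra $A/A^n$. These two remarks apply to any pre-Lie algebra.

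Let $X$ be a complement of $A^2$. We claim that
\begin{equation}\label{eq:inj}
X\otimes U(A)/J_n\longrightarrow A/A^{n+1}
\end{equation}
is injective. Suppose that $\sum f_iu_i=\sum a_lv_l$, where the $f_i\in X$ are linearly independent, $a_l\in A$, $u_i\in U(A)$ and $v_l\in J_n$. By (F2) and Lemma \ref{lem:local}, we can choose $\h$ so that all the $u_i$ and $v_l$ lie in $U(\h)$. Since $A\ii\subset A^2$, the $f_i$ are independent in $A/A\ii$. By Lemma \ref{lem:flat}, they are part of a basis of $A/A\ii^n$ over $U(\h)/\ii^n$. Taking coordinates gives
\[
u_i\in\sum_lU(\h)v_l+\ii^n\subset J_n,
\]
which proves the claim.

We now prove by induction that \eqref{eq:para} is bijective, the case $n=1$ being trivial. If it is bijective for $n$, then $U(F(X))/J_n\cong U(A)/J_n$. By (F1),
\[
F(X)/F(X)^{n+1}\cong X\otimes U(F(X))/J_n\cong X\otimes U(A)/J_n .
\]
So the surjection \eqref{eq:para} for $n+1$ is identified with the injection \eqref{eq:inj}.
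\end{proof}

\section{The classification}

We complete the proof of Theorem \ref{thm:A} by showing that $Q(\Fh(V))$ is as large as it can be. All four cases reduce to one commutative test, a variant of \cite[Example 1.4]{ESS}.

\begin{lemma}\label{lem:test}
Let $R$ be as in Section \ref{sec:com} and let $f\in\m$. Suppose that infinitely many partial derivatives of $f$ are non-zero scalar multiples of non-constant monomials, in pairwise disjoint sets of variables. Then $f\notin\m^2$.
\end{lemma}

\begin{proof}
If $f=\sum_{j=1}^ma_jb_j$ with $a_j,b_j\in\m$, all these monomials lie in the ideal $I$ generated by the $a_j$ and $b_j$. Let $S$ contain the variables of $2m+1$ of them. The proper ideal $\rho_S(I)$ has $2m$ generators and height at least $2m+1$, contradicting Krull's theorem.
\end{proof}

We also use the Erd\H os--Kaplansky theorem in the following form. If $V\neq0$ and $E$ is an infinite set, then $V^E$ has dimension $|V|^{|E|}$. The same is true of its quotient by the finitely supported families, since repeating each entry infinitely often embeds $V^E$ in this quotient. Note also that $|\Fh(V)|=|V|^{\aleph_0}$ in all the cases of Theorem \ref{thm:A}.

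\begin{Proposition}\label{prop:dim}
We have $\dim Q(A)=|A|$ in each of the following cases.
\begin{enumerate}
\item $A=\Fh(V)$ with $V$ infinite dimensional, for any of the four operads.
\item $A$ is the maximal ideal of the big power series ring in infinitely many variables.
\item $A=\Fh(V)$ with $V$ non-zero and finite dimensional, for $\PP=\pLie$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Only the lower bounds need a proof.

\medskip

(1) Split a basis so that $V=Y\oplus\bigoplus_{n\geq1}V_n$, where $Y$ has a basis $y_1,y_2,\dots$ and each $V_n$ is isomorphic to $V$. For $\PP=\Com$, consider the map
\[
\prod_nV_n\longrightarrow Q(A),\qquad(v_n)\longmapsto\sum_nv_n\,y_n^n .
\]
By Lemma \ref{lem:test}, its kernel consists of finitely supported families. So $\dim Q(A)\geq|V|^{\aleph_0}$. The associative and pre-Lie algebras $\Fh(V)$ surject onto the commutative one, and the bound follows for them.

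For $\PP=\Lie$, let $M$ be the space of commutative series in the small ring which are linear in the variables of $\bigoplus V_n$. Form the semidirect product $Y\ltimes M$ of abelian Lie algebras, with $Y$ acting by multiplication. The identity of $V$ extends degree by degree to a homomorphism $A\to Y\ltimes M$. It sends $A^2$ into $YM\subset\m^2$, and it sends $\sum(\mathrm{ad}\,y_n)^n(v_n)$ to $\sum v_ny_n^n$. We conclude as before.

\medskip

(2) Write $\XX=\{x_\alpha\}\sqcup\{y_\alpha\}$, with both families indexed by the same set. By Lemma \ref{lem:test}, the quadric $\sum c_\alpha x_\alpha y_\alpha$ lies in $\m^2$ only if $(c_\alpha)$ has finite support. Hence $\dim Q(A)\geq|\kk|^{|\XX|}=|A|$.

\medskip

(3) By (F2), the Lie algebra $F(V)$ is free on a set $\YY$ of homogeneous elements, finite in each degree. We first check that $\YY$ is infinite. Let $f(t)$, $u(t)$ and $y(t)$ be the generating series of $F(V)$, $U(F(V))$ and $\YY$. Then $u=1/(1-y)$, and $f=(\dim V)\,t\,u$ by (F1). Wherever these series converge on the positive real axis, the Poincar\'e--Birkhoff--Witt theorem gives
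\[
u(t)=\prod_n(1-t^n)^{-\dim F_n(V)}\geq\exp f(t)\geq\exp(t\,u(t)).
\]
If $y$ were a polynomial, $u(t)$ would tend to infinity as $t$ increases to the positive root of $y=1$. This contradicts the inequality.

By (F1), we have $A=V\otimes\widehat U$, where $\widehat U$ is the completion of $U(F(V))=\kk\langle\YY\rangle$. Apply a non-zero linear form to the first factor, and make the elements of $\YY$ commute. This gives a linear surjection $\theta$ from $A$ onto the big power series ring $R(\YY)$. It satisfies
\[
\theta(a\triangleleft b)=\theta(a)\,\lambda(b),
\]
where $\lambda(b)$ is the abelianization of the Lie series $b$, a possibly infinite linear combination of elements of $\YY$. So each element of $\theta(A^2)$ is the sum of such a linear series and an element of $\m^2$. A quadric in $\theta(A^2)$ therefore lies in $\m^2$. The quadrics used in (2) now give $\dim Q(A)\geq|\kk|^{\aleph_0}=|A|$.
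\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ and $A'$ be two of the algebras listed in Proposition \ref{prop:dim}, over the same operad. Then $A\cong A'$ if and only if $|A|=|A'|$.
\end{theorem}

\begin{proof}
Both are parafree, by Theorems \ref{thm:com}, \ref{thm:ass}, \ref{thm:lie} and \ref{thm:prelie}. The result follows from Propositions \ref{prop:free} and \ref{prop:dim}.
\end{proof}

The remaining non-zero free absolute algebras are the commutative, associative and Lie algebras of finite rank. By Lemma \ref{lem:finite} they satisfy $Q(\Fh(V))=V$, so they are distinguished by their rank. The classification is thus complete for all four operads.

\begin{Example}
Let $R$ be the small ring in the variables $x_1,x_2,\dots$
\begin{enumerate}
\item The ring $R$ is isomorphic to the big ring $\lim_n\kk[[x_1,\dots,x_n]]$.
\item The series $f=\sum_nx_n^{n+1}$ is indecomposable by Lemma \ref{lem:test}. By Proposition \ref{prop:free}, some automorphism of $R$ sends $f$ to $x_1$. In particular the hypersurface $R/(f)$ is isomorphic to $R$.
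\item By Theorem \ref{thm:com}, the $\m$-adic completion of $R$ is the small ring on a basis of $\m/\m^2$. It has the same cardinality as $R$, so it is isomorphic to $R$. The canonical map is nevertheless not surjective, since the variables of the target do not span its indecomposables.
\end{enumerate}
\end{Example}

\section{Applications to Koszul duality and absolute Lie theory}\label{sec:app}

We now return to the two themes of the introduction, and we end with a consequence in rational homotopy theory.

\subsection{The restriction functor}
We begin with the positive statement. It is a form of the automatic continuity studied in \cite{Ber}, and we include its short proof.

\begin{Proposition}\label{prop:cont}
Let $\PP$ be $\Com$, $\Ass$ or $\Lie$. Let $A$ and $B$ be complete absolute $\PP$-algebras, with $A/\mathrm W_1A$ finite dimensional. Then every homomorphism of $\PP$-algebras $A\to B$ is a morphism of absolute algebras.
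\end{Proposition}

\begin{proof}
Let $V$ be a complement of $\mathrm W_1A$. We have $\mathrm W_nA=\gamma(F_{n+1}(V))+\mathrm W_{n+1}A$, so that $\mathrm W_nA=\gamma(\Fh_{\geq n+1}(V))$ by completeness. Lemma \ref{lem:finite} gives $\mathrm W_nA=A^{n+1}$. A homomorphism therefore sends $\mathrm W_nA$ into $\mathrm W_nB$. It commutes with $\gamma$ modulo $\mathrm W_nB$ for every $n$, and hence exactly.
\end{proof}

\begin{Corollary}\label{cor:res}
For each of the four operads, there are non-isomorphic complete absolute algebras with isomorphic underlying algebras. For $\pLie$ they can be taken free of ranks one and two.
\end{Corollary}

\begin{proof}
The absolute algebra $\Fh(V)$ determines $V=\Fh(V)/\mathrm W_1$. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{Remark}
The proof of full faithfulness in \cite[Section 3.4]{RiL} uses that a homomorphism out of $\Fh(V)$ is determined by its restriction to the dense subalgebra $F(V)$. This step needs continuity. Proposition \ref{prop:cont} supplies it in finite rank for three operads. The pre-Lie case shows that finite generation of both the operad and the algebra is not enough in general.
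\end{Remark}

\begin{Remark}
The complete cobar construction of \cite{LGL} sends a vector space $V$, with the trivial $\Omega\PP^*$-coalgebra structure, to $\Fh(V)$. So Koszul duality with values in classical algebras identifies coalgebras which are not quasi-isomorphic. For $\pLie$ it does so already for coalgebras of dimensions one and two.
\end{Remark}

\subsection{Enveloping algebras}
Let $\Uh$ be the left adjoint of the functor from complete absolute associative algebras to complete absolute Lie algebras, as in \cite[Section 4.2]{RiL}. Let $\g$ be abelian, with all its operations equal to zero. A morphism out of $\Uh(\g)$ is then a linear map out of $\g$ with commuting values. Hence $\Uh(\g)$ is the free absolute commutative algebra on $\g$.

\begin{theorem}\label{thm:env}\leavevmode
\begin{enumerate}
\item Let $\g$ and $\h$ be abelian Lie algebras of dimensions $\aleph_0$ and $2^{\aleph_0}$. Then $\Uh(\g)\cong\Uh(\h)$ as associative algebras.
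\item Consider the abelian graded Lie algebras $\g$ of countable dimension which are concentrated in even non-negative degrees, with $\g_0$ and $\g_2$ infinite dimensional. The graded associative algebras $\Uh(\g)$ are all isomorphic to each other.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), both algebras have cardinality $|\kk|^{\aleph_0}$, and Theorem \ref{thm:main} applies.

For (2), let $R$ be the small ring on a homogeneous basis of $\g$. Let $A_d\subset\m$ consist of the series all of whose monomials have homological degree $2d$. Then $\Uh(\g)=A=\bigoplus_{d\geq0}A_d$. The component of degree $2d$ of a product in $\m$ is a finite sum of products of components. Hence $A\cap\m^2=A^2$. It follows from Theorem \ref{thm:com} that the maps \eqref{eq:para} are bijective for any graded complement $X$ of $A^2$.

The algebra $A$ is the limit of its nilpotent truncations in the category of graded algebras. The proof of Proposition \ref{prop:free} applies in this category, and shows that $A$ is determined by the graded space $Q(A)$.

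Choose distinct basis elements $x_n,y_n\in\g_0$ and $z_n\in\g_2$ for $n\geq1$. By Lemma \ref{lem:test}, the series
\[
\sum_nc_n\,x_n\,y_n^n\,z_n^d\in A_d
\]
is decomposable only if $(c_n)$ has finite support. So $Q(A)$ has dimension exactly $|\kk|^{\aleph_0}$ in every even non-negative degree, whatever $\g$ is.
\end{proof}

\begin{Remark}
There is no such example among finitely generated complete absolute Lie algebras in degree zero. Indeed, by Proposition \ref{prop:cont}, an isomorphism of associative algebras $\Uh(\g)\cong\Uh(\h)$ then preserves infinite sums, and the isomorphism theorem of \cite[Section 5]{RiL} applies.
\end{Remark}

\begin{Corollary}
The Bousfield--Kan $\mathbb Q$-completions of a wedge of $\aleph_0$ circles and of a wedge of $2^{\aleph_0}$ circles are homotopy equivalent.
\end{Corollary}

\begin{proof}
By \cite[Chapter IV, 5.3]{BK}, the $\mathbb Q$-completion of a wedge of circles is aspherical, and its fundamental group is the Malcev completion of the corresponding free group. This group is the completed free Lie algebra over $\mathbb Q$ with the Baker--Campbell--Hausdorff product. The two Lie algebras are isomorphic by Theorem \ref{thm:main}. Given two elements of the first one, compose the isomorphism with the morphism from $\widehat L(z_1,z_2)$ which they define. By Proposition \ref{prop:cont}, the composite preserves infinite sums. So the isomorphism preserves the Baker--Campbell--Hausdorff product.
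\end{proof}

\begin{thebibliography}{CPRNW}

\bibitem[AH]{AH} T.~Ananyan and M.~Hochster, \textit{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. 33 (2020).

\bibitem[Bau]{Bau} G.~Baumslag, \textit{Groups with the same lower central sequence as a relatively free group. I}, Trans. Amer. Math. Soc. 129 (1967).

\bibitem[Ber]{Ber} G.~M.~Bergman, \textit{Continuity of homomorphisms on pro-nilpotent algebras}, arXiv:1007.0223.

\bibitem[BK]{BK} A.~K.~Bousfield and D.~M.~Kan, \textit{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[BN]{BN} T.~Bar-On and N.~Nikolov, \textit{Demushkin groups of uncountable rank}, arXiv:2309.04007.

\bibitem[Bou]{Bou} A.~K.~Bousfield, \textit{Homological localization towers for groups and $\Pi$-modules}, Mem. Amer. Math. Soc. 186 (1977).

\bibitem[Cha]{Cha} F.~Chapoton, \textit{Free pre-Lie algebras are free as Lie algebras}, arXiv:0704.2153.

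\bibitem[CL]{CL} F.~Chapoton and M.~Livernet, \textit{Pre-Lie algebras and the rooted trees operad}, Int. Math. Res. Not. (2001).

\bibitem[Coh]{Coh} P.~M.~Cohn, \textit{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem[CPRNW]{CPRNW} R.~Campos, D.~Petersen, D.~Robert-Nicoud and F.~Wierstra, \textit{Lie, associative and commutative quasi-isomorphism}, Acta Math. 233 (2024), arXiv:1904.03585.

\bibitem[ESS]{ESS} D.~Erman, S.~V~Sam and A.~Snowden, \textit{Big polynomial rings and Stillman's conjecture}, Invent. Math. 218 (2019), arXiv:1801.09852.

\bibitem[Foi]{Foi} L.~Foissy, \textit{Finite-dimensional comodules over the Hopf algebra of rooted trees}, J. Algebra 255 (2002).

\bibitem[Heu]{Heu} G.~Heuts, \textit{Koszul duality and a conjecture of Francis--Gaitsgory}, arXiv:2408.06173.

\bibitem[LGL]{LGL} B.~Le Grignou and D.~Lejay, \textit{Homotopy theory of linear coalgebras}, arXiv preprint, 2018.

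\bibitem[Qui]{Qui} D.~Quillen, \textit{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. 17, Amer. Math. Soc., 1970.

\bibitem[Reu]{Reu} C.~Reutenauer, \textit{Free Lie algebras}, Oxford University Press, 1993.

\bibitem[RiL]{RiL} V.~Roca i Lucio, \textit{Absolute algebras, contramodules, and duality squares}, arXiv preprint, 2022.

\bibitem[Sta]{Sta} J.~Stallings, \textit{Homology and central series of groups}, J. Algebra 2 (1965).

\end{thebibliography}

\end{document}
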